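\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cD}{\mathcal D_{n,k}}
\newcommand{\cG}{\mathcal G_n}
\newcommand{\cM}{\mathcal M_n}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\saf}{\operatorname{saf}}

\title{The algebraic structure of a deterministic automaton chosen at random}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dixon proved that two random permutations of $n$ points almost always generate the alternating or the symmetric group. We prove an analogue for maps. For every fixed alphabet of at least two letters, whp the transition monoid of a random $n$-state deterministic automaton contains the full transformation monoid, and hence the symmetric group, on $\lfloor c\sqrt n\rfloor$ states. For any set of $o(\sqrt n)$ states named in advance, whp every map from that set into these states is performed by some word, and this range of sizes is best possible. As an application, we show that one additional random transition raises the state complexity to $2^{\Omega(\sqrt n)}$ whp, unless the transition is inaccessible.

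\medskip
\noindent\textbf{Keywords:} random automata; transition monoid; Dixon's theorem; state complexity
\end{abstract}

\section{Introduction}

\subsection{The model and the history}

Fix an alphabet $\Sigma$ of $k\ge2$ letters, two of which are called $a$ and $b$. A deterministic automaton on $[n]=\{1,\dots,n\}$ has one arc $(x,\sigma)$ for each state $x$ and letter $\sigma$. In the random automaton $\cD$ the heads of these $kn$ arcs are independent and uniform on $[n]$. A word $w$ determines a walk from each state $x$, whose last state we denote by $x\cdot w$. The maps $x\mapsto x\cdot w$ form the \emph{transition monoid} $\cM$. It is the monoid generated by $k$ independent random maps.

The underlying digraph is well understood. Grusho~\cite{Grusho} showed that with high probability (whp) it has a unique closed strongly connected component $\cG$, the \emph{giant}. Its size is about $\nu_kn$, where $\nu_k$ is the positive root of $1-\nu=e^{-k\nu}$. Cai and Devroye~\cite{CD} described the part outside the giant, and Addario-Berry, Balle and Perarnau~\cite{ABP} determined the diameter. These results tell us where one state can be sent. The monoid records what a word can do to many states at once.

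If the letters are random permutations, Dixon's theorem~\cite{Dixon} says that whp they generate the alternating or the symmetric group. Fedyukin~\cite{Fedyukin} studied random maps together with random permutations. For random maps alone there is no literal analogue, since each letter already merges a constant fraction of the states. Cameron~\cite{Cameron} proposed as a substitute that $\cM$ should contain a constant map. This was proved by Berlinkov~\cite{Berlinkov} and Nicaud~\cite{Nicaud}, and short words inducing constant maps were found by Chapuy and Perarnau~\cite{CP} and Martinsson~\cite{Martinsson}.

Much less is known about the groups inside $\cM$. A single letter permutes its cyclic states and so gives a cyclic group. De Felice and Nicaud~\cite{DFN} used these cycles to show that reversing the language of a random automaton requires a super-polynomial number of states. Carayol, Duchon, Koechlin and Nicaud~\cite{CDKN} used them to study a random automaton with one added transition. They proved that for each $d$, the minimal deterministic automaton of its language has more than $n^d$ states with probability at least some $c_d>0$. We know of no earlier result that produces even a non-abelian subgroup of $\cM$.

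\subsection{Our results and a sketch of proof}

Let $T_m$ be the monoid of all maps on $m$ points. Throughout, $k$ is fixed, constants may depend on $k$, and $\log$ is the natural logarithm.

\begin{thm}[The full transformation monoid]\label{thm:main}
There is a constant $c>0$ such that, with $m=\lfloor c\sqrt n\rfloor$, whp there is a set $\cK\subseteq\cG$ of $m$ states with the following properties.
\begin{enumerate}
\item[(a)] Every map from $\cK$ to $\cK$ is induced by a word.
\item[(b)] Some word maps $[n]$ onto $\cK$ and fixes every state of $\cK$.
\end{enumerate}
In particular, $\cM$ has a subsemigroup isomorphic to $T_m$, and a subgroup isomorphic to the symmetric group of degree $m$.
\end{thm}

Thus whp every monoid with at most $m$ elements occurs inside $\cM$ as a subsemigroup. The same control extends to sets of states that we do not get to choose, and for these $\sqrt n$ is exactly the right order.

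\begin{thm}[Prescribed sets]\label{thm:prescribed}
Let $S$ be a set of $s$ states chosen independently of $\cD$.
\begin{enumerate}
\item[(a)] If $s\le m$, then with probability $1-O(s^2/n)-o(1)$ every map from $S$ to $\cK$ is induced by a word. In particular, this holds whp when $s=o(\sqrt n)$.
\item[(b)] Suppose $s/\sqrt n\to\xi\in(0,\infty)$. With probability tending to $(1-e^{-\xi^2/2})^k$, every nonempty word merges two states of $S$. If $\xi>\sqrt{2\log k}$, then whp every word of length at least $\log\log n$ does so.
\end{enumerate}
\end{thm}

To speak of languages, choose a uniform initial state, and make each state final independently with probability $f_n$, where
\begin{equation}\label{eq:final}
\sqrt n\,\min(f_n,1-f_n)\to\infty .
\end{equation}
The \emph{state complexity} of a language is the number of states of its minimal deterministic automaton. In the model of~\cite{CDKN} one adds a second $a$-transition from $p$ to $q$, where $p$ and $q$ are independent uniform states. If $p$ is not accessible from the initial state, the language does not change. This turns out to be the only obstruction.

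\begin{thm}[One added transition]\label{thm:nfa}
The probability that $p$ is accessible tends to $\nu_k$. Conditioned on this event, whp the language of the automaton with the added transition has state complexity at least $2^m-1$.
\end{thm}

To describe the proof, put a particle on each of about $c\sqrt n$ states. A letter makes two particles collide with a small constant probability. So a word of length $O(\log n)$ avoids all collisions with probability only $n^{-\varepsilon}$, for a small constant $\varepsilon$. We call a set \emph{good} if a small negative power of $n$ is a lower bound for the proportion of such words that avoid collisions. We show that good sets can be steered in three ways, each of which again produces a good set. Two good sets can be moved, by separate words, to disjoint sets with a good union. Any chosen pair in a good set can be merged while all other particles stay apart. Finally, a particle can be sent through the added transition.

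The sets that arise depend on the whole automaton, so these statements must hold for all $\exp(O(\sqrt n\log n))$ sets at once. The main step, Lemma~\ref{lem:survival}, bounds the rate of collisions \emph{among the words that have had no collision so far}. We erase a sparse random set of arcs. The surviving words can still be recognized up to a small error, while collisions through the erased arcs are governed by independent random variables. This gives a failure probability of $2^{-n^{7/10}}$.

The groups then come from a short argument. We take a good $m$-tuple that can be reached back from every good tuple that it reaches. We join two copies of it, merge the first copy onto the second in any way we like, and return.

Section~\ref{sec:walks} collects estimates for a bounded number of walks, and Section~\ref{sec:steer} proves the steering statements. Theorems~\ref{thm:main} and~\ref{thm:nfa} are proved in Section~\ref{sec:monoid}, and Theorem~\ref{thm:prescribed} in Section~\ref{sec:prescribed}. Section~\ref{sec:ext} lists what remains open.

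\begin{remark}
Exposing arcs in two rounds is a standard device, which Martinsson~\cite{Martinsson} used to merge a single pair of states. Lemma~\ref{lem:pair} adapts his second moment calculation. The counting of returns in Section~\ref{sec:walks} follows the tradition of Broder and Shamir~\cite{BS}. Lemma~\ref{lem:four} is a crude counterpart, for maps, of the theorem of Friedman, Joux, Roichman, Stern and Tillich~\cite{FJRST} on random permutations acting on tuples.
\end{remark}

\section{A few walks in the random automaton}\label{sec:walks}

\subsection{Conventions}

We quote two facts about the digraph.
\begin{itemize}
\item Whp $\cG$ is closed, is reachable from every state, and has $(\nu_k+o(1))n$ states. Moreover, each state reaches only $O(\log n)$ states outside $\cG$. See~\cite[Lemma~2 and Theorem~3(b) in the arXiv version]{CD}.
\item Whp all finite distances in $\cD$ are $O(\log n)$~\cite{ABP}.
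\end{itemize}
Let $L=\lceil C\log n\rceil$, where $C$ is so large that $L\ge20\log_kn$ and whp all finite distances are less than $L$. Let $d=\lfloor\log n/(6\log(2k))\rfloor$, so that $L/d=O(1)$. All terms $o(1)$ are uniform over the states, sets and words involved.

For Theorem~\ref{thm:nfa} we call the arc $(p,a)$ \emph{forbidden}. For Theorems~\ref{thm:main} and~\ref{thm:prescribed} no arc is forbidden, and everything concerning $p$ and $q$ should be ignored. A word is \emph{careful} on a set $S$ if no walk from $S$ along it uses the forbidden arc. It is \emph{safe} on $S$ if it is careful and injective on $S$. Let $\saf(S)$ be the proportion of words of length $2L$ that are safe on $S$.

We often \emph{expose} a collection of walks, revealing heads of arcs only when they are needed. Their starting states, and sometimes a few others, count as visited. An arc is \emph{fresh} at the step when it is first used. This step is a \emph{return} if the head has already been visited. If there are at most $V$ steps and at most $V$ visited states, then
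\begin{equation}\label{eq:returns}
\PP(\text{at least $j$ returns})\le (V^2/n)^j .
\end{equation}

\subsection{Short words}

\begin{lemma}\label{lem:short}
Whp the following hold.
\begin{enumerate}
\item[(a)] For each $\ell\le d$, any two states are joined by at most two walks of length $\ell$.
\item[(b)] Every nonempty word of length at most $5L$ has at most $\log^5n$ fixed points, and sends at most $\log^5n$ states to any one state.
\end{enumerate}
\end{lemma}

\begin{proof}
A connected digraph with at most one undirected cycle has at most two walks of a given length between two given vertices. So if (a) fails, there is a connected subgraph with at most $3d$ vertices and more arcs than vertices. A minimal such subgraph is an undirected path with one extra arc attached at each end. The expected number of these is at most $\sum_{v\le3d}v^2(2k)^{v+1}/n=o(1)$.

For (b), fix a word and a state $y$. Let $\mathcal X$ be the set of its fixed points, or the preimage of $y$. Put $s=\lceil\log^2n\rceil$ and $V=s(5L+1)+1$. Count the sequences $x_1,\dots,x_s$ in $\mathcal X\setminus\{y\}$ in which no $x_i$ lies on the walk from an earlier term. With $y$ declared visited, each of these walks makes a return. So the expected number of sequences is at most $(n\cdot5LV/n)^s$. By Markov's inequality, whp it is at most $(5eLV)^s$ for all $n^{O(1)}$ choices of the word and $y$. If $|\mathcal X|\ge2V$, there are at least $(|\mathcal X|/2)^s$ sequences. Hence $|\mathcal X|=O(LV)=O(\log^4n)$.
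\end{proof}

\subsection{The positions of four particles}

\begin{lemma}\label{lem:four}
Whp, for all $r\le4$, all distinct $x_1,\dots,x_r$ and all distinct $y_1,\dots,y_r$, at most $k^Ln^{-r+o(1)}$ words $u$ of length $L$ satisfy $x_i\cdot u=y_i$ for every $i$.
\end{lemma}

\begin{proof}
Let $s=\lceil\log n\rceil$, and declare the $x_i$ and $y_i$ visited. Given $s$ words of length $L$, expose them in turn. For each word, move its $r$ walks from $x_1,\dots,x_r$ in parallel, one letter at a time. Call a word \emph{rich} if its walks make at least $r$ returns. By~\eqref{eq:returns}, the expected number of sequences of $s$ rich words is at most $(k^L(V^2/n)^r)^s$, where $V=O(\log^2n)$. Whp the actual number is at most $n^9$ times this, for all choices of the $x_i$ and $y_i$.

Let $\cU$ be the set of words that we wish to count, and assume Lemma~\ref{lem:short}(a). We show that, whatever the earlier words are, at most $k^Ln^{-4+o(1)}$ words of $\cU$ fail to be rich. Then either $|\cU|$ is at most twice this number, or there are at least $(|\cU|/2)^s$ sequences of rich words. Since $n^{9/s}\le e^9$, both cases give the lemma.

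Suppose $u\in\cU$ is not rich. Its walks are never at the same state at the same time, as the $y_i$ are distinct. One of its first four blocks of $h=\lfloor L/4\rfloor$ letters contains no return. A walk that uses a fresh arc in this block continues through new states until the block ends. It must finish at a visited state, so it makes a return later. Therefore at least one of the $r$ walks uses no fresh arc in the block.

Fix the block, this walk, and the letters before the block. Let $G$ be the graph exposed before the block. The arcs exposed during the block form at most three paths, and all their heads are new. Hence our walk stays in $G$ for some time, and then follows at most three pieces of these paths. Cutting the part in $G$ into pieces of length $d$ and using Lemma~\ref{lem:short}(a), we see that it has at most $(h+1)(2V)^{\lceil h/d\rceil}=n^{o(1)}$ possibilities. Along each remaining piece the word repeats earlier letters at a fixed lag, so the lags and the lengths determine the rest of the block. Thus there are at most $k^{L-h}n^{o(1)}\le k^Ln^{-4+o(1)}$ possibilities for $u$.
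\end{proof}

\subsection{One or two particles}

\begin{lemma}\label{lem:pair}
Whp all but at most $n^{3/2}$ ordered pairs of distinct states are merged by a word of length at most $L$ that is careful on the pair.
\end{lemma}

\begin{proof}
Fix distinct states $x,y\ne p$, and let $\ell=\lceil2\log_kn\rceil$. Let $X$ count the words of length $\ell$ whose walks from $x$ and $y$ end at the same state and together visit $2\ell+1$ distinct states, none of them $p$. Then $\EE X=(1-O(\ell^2/n))k^\ell/n$, which is at least $n/2$.

Condition on the two walks of a word $u$ counted by $X$. For another word $u'$, expose its walks up to their last step. If one of the two last arcs is unexposed, their heads agree with probability $1/n$. Otherwise $u'$ can be counted only if both last arcs were exposed for $u$. Both walks leave the exposed graph at the first letter where $u'$ differs from $u$, so this requires two returns. It has probability $O(\ell^4/n^2)$. Hence $\operatorname{Var}X\le\EE X+O(\ell^4/n)(\EE X)^2$, and $\PP(X=0)=O(\ell^4/n)$. Markov's inequality finishes the proof.
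\end{proof}

\begin{lemma}\label{lem:guest}
There is a constant $\kappa>0$ such that whp $\saf(\{x\})\ge\kappa$ for every state $x$, the states $p\cdot a$ and $q$ are distinct, and $\saf(\{p\cdot a,q\})\ge\kappa$.
\end{lemma}

\begin{proof}
The probability that $p$ lies on a cycle of length at most $d$ is at most $\sum_{\ell\le d}k^\ell/n=o(1)$. If it does not, a walk of length $2L$ visits $p$ at most $2L/d+1$ times. Starting from $x$, choose each letter uniformly among those that avoid the forbidden arc. Each word is produced with probability at most $k^{-2L}2^{2L/d+1}$, which gives the first claim.

For a fixed word of length $2L$, expose the arc $(p,a)$ and the walks from $p\cdot a$ and $q$. With probability $1-O(L^2/n)$ we have $p\ne q$ and no return occurs, in which case the word is safe. Markov's inequality gives the other claims.
\end{proof}

Call the automaton \emph{typical} if it satisfies the two quoted facts and the conclusions of Lemmas~\ref{lem:short}--\ref{lem:guest}.

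\section{Steering many states}\label{sec:steer}

\subsection{Three moves}

Let $\gamma=1/100$. A set $S$ is \emph{good} if $\saf(S)\ge n^{-\gamma}$, and \emph{excellent} if $\saf(S)\ge n^{-\gamma/3}$. Choose $c>0$ so small that, for large $n$,
\begin{equation}\label{eq:c}
(1-200c^2)^{3L}\ge n^{-\gamma/4}.
\end{equation}
Put $m=\lfloor c\sqrt n\rfloor$, $M=2m$ and $\lambda=M^2/n$. Note that $\lambda\le4c^2$ and $\lambda\to4c^2$.

\begin{proposition}\label{prop:moves}
Whp the following hold for all good sets $S,S_1,S_2$ with $|S|\le M$ and $|S_1|+|S_2|\le M$.
\begin{enumerate}
\item[(a)] \emph{Join.} There are words $w_i$, safe on $S_i$, such that $S_1\cdot w_1$ and $S_2\cdot w_2$ are disjoint and their union is excellent.
\item[(b)] \emph{Merge.} For any two distinct states of $S$, there is a word $w$, careful on $S$, that merges these two and no other pair of $S$, and such that $S\cdot w$ is excellent.
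\item[(c)] \emph{Split.} If $p\in\cG$ and $S\neq\emptyset$, then in the automaton with the added transition some word leads from $S$ to an excellent set of $|S|+1$ states.
\item[(d)] Among the words $u$ of length $2L$ that are safe on $S$, a proportion at least $n^{-\gamma/3}$ are such that $ua$ is safe on $S$ and $S\cdot ua$ is excellent.
\end{enumerate}
\end{proposition}

We treat all the moves together. A \emph{task} consists of two sets $S_1,S_2$ with $|S_1|+|S_2|\le M$, a type, and possibly some marked states. Put one particle on each state of $S_1$ and one on each state of $S_2$, so that a state in both sets carries two. Let $\omega=(u_1,u_2,z)$ be a triple of independent uniform words of length $2L$. We write $\mu$ for its law, and keep $\PP$ for the automaton. The particles of $S_i$ read the \emph{route} $u_iv_iz$, where the \emph{bridge} $v_i$ depends on the type. Below, words are ordered first by length and then alphabetically.
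\begin{itemize}
\item \emph{Join.} No particle is marked, $v_1=a$ and $v_2=b$.
\item \emph{Merge.} Here $S_2=\emptyset$, and two particles $x,y$ of $S_1$ are marked. The bridge is the first word of length at most $L$ that is careful on $\{x\cdot u_1,y\cdot u_1\}$ and merges these states.
\item \emph{Split.} Here $S_2=\emptyset$, and one particle $x$ of $S_1$ is marked. The bridge is the first word of length less than $L$ that leads from $x\cdot u_1$ to $p$, followed by the letter $a$.
\end{itemize}
Unmarked particles are \emph{free}. At the end of the bridge the marked particles are replaced by \emph{guests}, which go on to read $z$. A Merge has one guest, at $x\cdot u_1v_1$. A Split has two, at $p\cdot a$ and $q$. The \emph{marked walks} are the walks of the marked particles and of the guests. Time is the number of letters read, so it is at most $5L$. Nothing happens after a route has ended.

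The pair $(u_1,u_2)$ is \emph{admissible} if each $u_i$ is safe on $S_i$ and the bridge exists. A \emph{crash} occurs at time $t>2L$ if two free particles arrive at the same state by different arcs. For an admissible pair, all free particles use different arcs at step $2L+1$; in a Join this is the reason for the two bridges. Consequently they occupy distinct states from time $2L+1$ until the first crash.

\subsection{Rare events}

In this subsection the automaton is typical and the task is fixed. Write $u_i=u_i'u_i''$, where both halves have length $L$. Let $B$ be a set of $n^{o(1)}$ states that depends on $\omega$. Call $B$ \emph{early} if it is determined by $u_1'$ and $u_2'$. Call it \emph{late} if it is determined by $u_1''$, $u_2''$, $z$ and the positions of the marked particles at time $L$.

\begin{lemma}\label{lem:spread}
Let $B$ be early or late, let $t\ge2L$, and fix $r\in\{1,2\}$ free particles. With $\mu$-probability at most $n^{-r+o(1)}$, the pair $(u_1,u_2)$ is admissible and these particles are all in $B$ at time $t$.
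\end{lemma}

\begin{proof}
Let $h\le2$ be the number of marked particles. If $B$ is late, condition on $u_1''$, $u_2''$ and $z$. There are at most $n^h$ choices for the marked positions at time $L$. Each choice determines $B$ and the rest of the routes. By Lemma~\ref{lem:short}(b), it then leaves only $n^{o(1)}$ possible positions at time $L$ for each of our $r$ particles. Admissibility makes the positions within each $S_i$ distinct. By Lemma~\ref{lem:four} and the independence of $u_1'$ and $u_2'$, each joint choice has probability at most $n^{-h-r+o(1)}$.

If $B$ is early, condition on $u_1'$, $u_2'$ and $z$, and apply the same argument to the positions at time $2L$.
\end{proof}

An \emph{accident} occurs if, at some time $t\ge2L$, a free particle is at $p$ or at the same state as a marked particle or a guest. Whenever there is a crash at a given time, select one ordered pair $(i,j)$ of crashing particles, and call the last arc of $i$ the \emph{crash arc}. The crash is \emph{tangled} if this arc belongs to a marked walk, or was used earlier by $i$ or $j$.

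\begin{lemma}\label{lem:rare}
Each of the following events, intersected with admissibility, has $\mu$-probability at most the stated bound.
\begin{enumerate}
\item[(a)] An accident: $n^{-1/2+o(1)}$.
\item[(b)] A tangled crash at a given time: $n^{-1/2+o(1)}$.
\item[(c)] A crash at a given time with a given crash arc: $n^{-1+o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The states on the marked walks up to time $L$ form an early set. The remaining ones, together with $p$, form a late set. Apply Lemma~\ref{lem:spread} with $r=1$, and sum over the free particles and the times. This proves (a), and also handles crash arcs that belong to a marked walk.

Now suppose that the crash arc was used earlier by $i$ or $j$. Then that particle has already visited the state $y$ at which the crash occurs. If it did so by time $L$, then $y$ lies in the early set of states visited by $i$ and $j$ up to time $L$. Otherwise $y$ is a fixed point of a nonempty factor of that particle's route, starting after time $L$. By Lemma~\ref{lem:short}(b), all such fixed points form a late set. Both particles are at $y$ at the time of the crash. Summing Lemma~\ref{lem:spread} with $r=2$ over all pairs gives $M^2n^{-2+o(1)}=n^{-1+o(1)}$. This proves (b).

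For (c), use the same sum with $B$ consisting of the head of the given arc.
\end{proof}

\subsection{The rate of crashes}

For $2L\le t\le5L$, call $\omega$ \emph{alive at time $t$} if $(u_1,u_2)$ is admissible, $z$ is safe on the set of guests, and there is no crash up to time $t$. Let $Y_t$ be the $\mu$-probability of this event.

\begin{lemma}\label{lem:survival}
Whp, for every task and every $2L\le t<5L$,
\[
Y_t\ge n^{-4\gamma}\quad\text{implies}\quad Y_{t+1}\ge(1-50\lambda)Y_t .
\]
\end{lemma}

\begin{proof}
Fix $p$, $q$, the task and $t$. Let $\theta=n^{-1/10}$ and $\beta=n^{-9/10}$. Independently of the automaton, put each arc $(x,\sigma)$ into a set $\cR$ with probability $\theta$. We define an event $E$ of very small probability. We then show that a typical automaton violating the lemma makes $E$ likely.

\smallskip\noindent\emph{The event $E$.}
Erase the arcs of $\cR$. In the resulting partial automaton, follow each particle until it would use an erased arc. Call $\omega$ \emph{plausible} if the following hold in the partial automaton.
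\begin{itemize}
\item The marked particles complete $u_1$.
\item There is a bridge that they complete. We use the first such bridge to define the route.
\item The guests complete $z$, and $z$ is safe on them.
\item The visible parts of the walks show no failure of $u_i$ to be safe on $S_i$, and no crash up to time $t$.
\end{itemize}
Let $\Pi$ be the $\mu$-probability that $\omega$ is plausible. Call a plausible $\omega$ \emph{balanced} if at most $2\theta M$ free particles are visible at time $t$ and have their next arc in $\cR$.

For $e\in\cR$ and $y\in[n]$, consider the ordered pairs $(i,j)$ of free particles such that $i$ is visible at time $t$ with next arc $e$, and $j$ is visible at time $t+1$ at the state $y$. Let $F_e(y)$ be the $\mu$-expectation of the number of such pairs, counted only when $\omega$ is plausible and balanced. Then
\[
\sum_{e\in\cR}\sum_{y\in[n]}F_e(y)\le2\theta M^2\,\Pi .
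\]
All these quantities are determined by $\cR$ and the heads of the arcs outside $\cR$. Put
\[
W=\sum_{e\in\cR}\min\{F_e(\text{head of }e),\,\beta\}.
\]
Given $\cR$ and the heads outside $\cR$, this is a sum of independent variables in $[0,\beta]$, with mean at most $2\theta\lambda\Pi$. By Chernoff's bound, such a sum reaches a level $x$ that is at least six times its mean with probability at most $2^{-x/\beta}$. Hence the event
\[
E=\bigl[\,W\ge\max\{12\theta\lambda\Pi,\ n^{-1/5}\}\,\bigr]
\]
has probability at most $2^{-n^{7/10}}$.

Now fix a typical automaton with $Y_t\ge n^{-4\gamma}$ and $Y_t-Y_{t+1}>50\lambda Y_t$. In the next two steps only $\cR$ is random.

\smallskip\noindent\emph{An upper bound for $\Pi$.}
Suppose that $\omega$ is not alive at time $t$. If the true automaton has no bridge for it, neither does the partial one. Otherwise the reason that $\omega$ is not alive is exhibited by the marked walks and at most two further walks. These contain $O(L)$ arcs. If $\cR$ avoids them, the partial automaton selects the true bridge, because erasing arcs creates no new candidates. It then displays the same failure. Thus $\omega$ is plausible with probability $O(L\theta)$. Since $L\theta=o(Y_t)$, Markov's inequality shows that with probability $1-o(1)$,
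\begin{equation}\label{eq:Pi}
\Pi\le2Y_t .
\end{equation}

\smallskip\noindent\emph{A lower bound for $W$.}
Let $X_e$ be the $\mu$-probability that $\omega$ is alive at time $t$ and has an untangled crash at time $t+1$ with crash arc $e$. Let $X=\sum_eX_e$. By Lemma~\ref{lem:rare}, $X\ge49\lambda Y_t$ and $X_e\le\beta$. The sum $\sum_{e\in\cR}X_e$ has mean $\theta X$ and variance at most $\theta\beta X=o((\theta X)^2)$. So it is at least $3\theta X/4$ with probability $1-o(1)$.

Take an $\omega$ counted by $X_e$, with crashing pair $(i,j)$, and condition on $e\in\cR$. The marked walks, the walk of $i$ up to time $t$, and the walk of $j$ up to time $t+1$ do not use $e$. So they avoid $\cR$ with probability $1-O(L\theta)$. In that case $\omega$ is plausible and has its true route. The free particles use distinct arcs at step $t+1$, and $\theta M\to\infty$, so $\omega$ is also balanced with probability $1-o(1)$. When all this happens, $\omega$ contributes to $F_e(\text{head of }e)$.

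Thus the part of $\sum_{e\in\cR}X_e$ that fails to contribute has expectation $o(\theta X)$. The truncation at $\beta$ loses none of the rest, since $X_e\le\beta$. Therefore, with probability $1-o(1)$,
\begin{equation}\label{eq:W}
W\ge\theta X/2\ge24\theta\lambda Y_t .
\end{equation}

\smallskip\noindent\emph{Conclusion.}
The right side of~\eqref{eq:W} exceeds $n^{-1/5}$ for large $n$. So~\eqref{eq:Pi} and~\eqref{eq:W} imply $E$, which therefore has probability at least $1/2$ for our fixed automaton. By Fubini's theorem, the probability that the automaton is typical and violates the lemma for this task and this $t$ is at most $2\cdot2^{-n^{7/10}}$. There are only $\exp(O(\sqrt n\log n))$ tasks and times.
\end{proof}

\subsection{Finishing the proof of Proposition~\ref{prop:moves}}

Assume that the automaton is typical and satisfies Lemma~\ref{lem:survival}. Take a task whose sets are good, with $p\in\cG$ if it is a Split. Let $\alpha$ be the $\mu$-probability of admissibility. We claim that $\alpha\ge n^{-2\gamma}/2$. For a Join this is immediate. For a Split the bridge always exists, since every state reaches $p$ in fewer than $L$ steps. For a Merge, Lemmas~\ref{lem:four} and~\ref{lem:pair} show that $u_1$ is safe but has no bridge with probability at most $n^{3/2}\cdot n^{-2+o(1)}$.

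By Lemma~\ref{lem:guest}, $Y_{2L}\ge\kappa\alpha$. By Lemma~\ref{lem:survival}, \eqref{eq:c} and induction on $t$,
\[
Y_t\ge\kappa\alpha(1-50\lambda)^{t-2L}\ge\kappa\alpha n^{-\gamma/4}\ge n^{-4\gamma}
\qquad(2L\le t\le5L).
\]
Call $\omega$ \emph{successful} if it is alive at time $5L$ and has no accident. By Lemma~\ref{lem:rare}(a), this has probability at least $2\alpha n^{-\gamma/3}$ for large $n$. Hence, for a proportion at least $n^{-\gamma/3}$ of the admissible pairs $(u_1,u_2)$, a proportion at least $n^{-\gamma/3}$ of the words $z$ are successful.

Take such a pair, and let $w_i=u_iv_i$. At the end of the bridge, the free particles and the guests occupy distinct states. The forbidden arc has not been used, except by the marked particle at the last step of a Split. Every successful $z$ is safe on the set of occupied states, so this set is excellent. This proves (a), (b) and (c). Part (d) is the case of a Join with $S_2=\emptyset$. \qed

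\section{The full transformation monoid}\label{sec:monoid}

In this section we assume that the automaton is typical and satisfies Proposition~\ref{prop:moves}.

\subsection{A terminal tuple}

Call a tuple of distinct states good if its underlying set is good. Singletons are good by Lemma~\ref{lem:guest}. Joining them one at a time produces a good $m$-tuple. For good $m$-tuples write $\mathbf x\to\mathbf y$ if $\mathbf y=\mathbf x\cdot w$ for a word $w$ that is safe on $\mathbf x$. This is a preorder on a finite set. So there is a \emph{terminal} good tuple $\mathbf x$, meaning that $\mathbf x\to\mathbf y$ implies $\mathbf y\to\mathbf x$. Every good tuple reached from a terminal one is terminal. By Proposition~\ref{prop:moves}(d), we may therefore assume that the underlying set $\cK$ of $\mathbf x$ is excellent.

\begin{proposition}\label{prop:control}
Let $S$ be a good set with $|S|\le m$. Every map $\varphi:S\to\cK$ is induced by a word that is careful on $S$.
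\end{proposition}

\begin{proof}
Join $S$ and $\cK$, obtaining words $w_1,w_2$ such that $S\cdot w_1$ and $\cK\cdot w_2$ are disjoint and have a good union. For each $x\in S$ in turn, merge the current image of $x\cdot w_1$ with the current image of $\varphi(x)\cdot w_2$. No other merges occur, and the current set stays good. We obtain a word $w$ such that
\[
x\cdot w_1w=\varphi(x)\cdot w_2w\qquad(x\in S),
\]
and $\mathbf x\to\mathbf x\cdot w_2w$. Since $\mathbf x$ is terminal, some word $w_3$, safe on $\mathbf x\cdot w_2w$, takes this tuple back to $\mathbf x$. The word $w_1ww_3$ is careful on $S$ and induces $\varphi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Here no arc is forbidden. Part (a) is Proposition~\ref{prop:control} with $S=\cK$. In particular, the states of $\cK$ reach one another. They lie in the giant, because the giant is closed and each state reaches only $O(\log n)$ states outside it.

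For (b), we first show that for each $y\notin\cK$ some word fixes $\cK$ pointwise and sends $y$ into $\cK$. Since $\mathbf x$ is terminal, it suffices to find a word $w$ with $\mathbf x\to\mathbf x\cdot w$ and $y\cdot w\in\cK\cdot w$. As $\cK$ is excellent, Proposition~\ref{prop:moves}(d) shows that a proportion at least $n^{-2\gamma/3}$ of all words $u$ of length $2L$ satisfy $\mathbf x\to\mathbf x\cdot ua$. If $y\cdot u\in\cK\cdot u$ for one of them, take $w=ua$. Otherwise all of them are safe on $\cK\cup\{y\}$. This set is then good, and we merge $y$ with a state of $\cK$.

Among the words that fix $\cK$ pointwise, choose a word $e$ with the smallest image. If that image contained a state $y\notin\cK$, appending the word just found would make it smaller. This proves (b). Finally, the maps $x\mapsto\varphi(x\cdot e)$, where $\varphi$ ranges over all maps from $\cK$ to $\cK$, belong to $\cM$ and form a copy of $T_m$. \qed

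\medskip
The \emph{syntactic monoid} of a language is the transition monoid of its minimal automaton.

\begin{corollary}
Under~\eqref{eq:final}, whp the syntactic monoid of the language of $\cD$ has a subsemigroup isomorphic to $T_m$.
\end{corollary}

\begin{proof}
The set $\cK$ is accessible and does not depend on the final states. So whp it contains both a final and a non-final state. By Theorem~\ref{thm:main}(a), its states are then pairwise inequivalent. Hence the maps in our copy of $T_m$ act differently on the minimal automaton.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nfa}}

Now the arc $(p,a)$ is forbidden, and $\cK$ is the corresponding terminal set. Whp the accessible states are those of $\cG$ and $O(\log n)$ others. Thus $p$ is accessible with probability tending to $\nu_k$, and conditioned on this, whp $p\in\cG$.

Consider the subset construction for the automaton with the added transition. It starts from a singleton, which is good. After $m-1$ splits it reaches a good set $S$ of $m$ states. A word that is careful on a set acts on that set exactly as it does in $\cD$. So by Proposition~\ref{prop:control}, every nonempty subset of $\cK$ is reached.

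By~\eqref{eq:final}, whp $\cK$ contains a final state $x_1$ and a non-final state $x_0$. Let $T$ and $T'$ be distinct nonempty subsets of $\cK$, say with $y\in T\setminus T'$. By Proposition~\ref{prop:control}, some word that is careful on $\cK$ sends $y$ to $x_1$ and the rest of $\cK$ to $x_0$. This word is accepted from $T$ and rejected from $T'$. Hence the $2^m-1$ subsets are pairwise inequivalent. \qed

\section{Prescribed sets}\label{sec:prescribed}

In this section no arc is forbidden. Fix a set $S$ of $s=O(\sqrt n)$ states, and let $\eta=s^2/(2n)$.

\begin{lemma}\label{lem:annealed}
Let $u$ and $u'$ be words of length $\ell\le2L$ whose longest common prefix has length $j$. Then
\begin{align*}
\PP(u\text{ and }u'\text{ are safe on }S)&\le(1+o(1))\,e^{-\eta(2\ell-j)},\\
\PP(u\text{ is safe on }S)&\ge(1-o(1))\,e^{-\eta\ell}-n^{-1/2+o(1)}.
\end{align*}
\end{lemma}

\begin{proof}
Expose the walks from $S$ along $u$ in parallel, and then their continuations along $u'$ after the common prefix. This takes $2\ell-j$ rounds. The number of returns is dominated by a binomial variable with mean $O(\log^2n)$. So it exceeds $\log^3n$ with probability at most $2^{-\log^3n}$, which is negligible.

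Suppose that so far there have been no collisions and at most $\log^3n$ returns. Along $u$, a particle that has made no return uses a fresh arc. The same holds along $u'$, unless its state at time $j$ was visited twice during the exposure of $u$. There are at most $\ell\log^3n$ such states. So the next round has at least $s-\log^5n$ fresh arcs. Their heads are distinct with probability at most $\exp(-\eta+n^{-1/2+o(1)})$. Multiplying over the rounds gives the first bound.

For the second bound, consider a round of $u$ that starts from distinct positions. With probability at least $\prod_{i<s}(1-i/n)\ge\exp(-\eta-O(n^{-1/2}))$, no collision in this round involves a fresh arc. It remains to bound the probability that two particles ever collide by using two distinct arcs that were both used earlier.

Take these two particles, together with an earlier user of each arc. This gives $h\in\{2,3,4\}$ particles whose walks form a connected graph. Exposed on their own, these walks make at least $h-1$ returns. If $h=2$, one particle visits the common head twice, so the graph has a cycle and there are at least two returns. By~\eqref{eq:returns}, the total probability is at most
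\[
n^{o(1)}\bigl(s^2n^{-2}+s^3n^{-2}+s^4n^{-3}\bigr)\le n^{-1/2+o(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prescribed}]
Let $s\le m$ and $Z=\saf(S)$. By~\eqref{eq:c}, $e^{-2\eta L}\ge n^{-\gamma/4}$. So Lemma~\ref{lem:annealed} gives
\[
\EE Z\ge(1-o(1))e^{-2\eta L},\qquad
\EE Z^2\le(1+o(1))e^{-4\eta L}\,\EE e^{\eta J},
\]
where $J$ is the length of the longest common prefix of two independent uniform words. Since $J\ge j$ has probability at most $2^{-j}$, we have $\EE e^{\eta J}=1+O(\eta)$. By Chebyshev's inequality, $Z\ge\EE Z/2\ge n^{-\gamma}$ with probability $1-O(\eta)-o(1)$. In that case $S$ is good, and (a) follows from Proposition~\ref{prop:control}.

For (b), the letters are independent, and each is injective on $S$ with probability tending to $e^{-\xi^2/2}$. This gives the first claim. Now let $\ell=\lceil\log\log n\rceil$. By Lemma~\ref{lem:annealed} with $u'=u$, the expected number of words of length $\ell$ that are injective on $S$ is at most $(1+o(1))(ke^{-\eta})^\ell$. This tends to zero when $\xi>\sqrt{2\log k}$.
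\end{proof}

\section{Extensions}\label{sec:ext}

Our constant $c$ is far from the value $\sqrt{2\log k}$ in Theorem~\ref{thm:prescribed}(b). The words that are injective on $\xi\sqrt n$ states resemble a Galton--Watson tree with offspring distribution $\mathrm{Bin}(k,e^{-\xi^2/2})$, which is supercritical exactly when $\xi<\sqrt{2\log k}$. We conjecture that Theorem~\ref{thm:main} holds for every $c<\sqrt{2\log k}$. The present proof compares the surviving words with all words, and so needs their proportion to be at least a small negative power of $n$. Near the conjectured threshold this fails.

Theorem~\ref{thm:prescribed} shows that the order $\sqrt n$ is optimal for sets named in advance. It gives no upper bound for a set $\cK$ chosen after the automaton has been seen, and we prove no such bound here. We expect that the largest symmetric group acting on a set of states has degree $(1+o(1))\sqrt{2n\log k}$.

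Finally, each move in Proposition~\ref{prop:moves} uses only $O(\log n)$ letters, but the return to the terminal tuple comes from a finiteness argument. Counting shows that most maps on $\cK$ require words of length $\Omega(\sqrt n\log n)$. It would be interesting to know whether this length is enough for all of them.

\end{document}
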